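\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Topological types of real polynomial functions]{The topological types of real polynomial functions of two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{singularity at infinity, topological equivalence, Newton polygon, chord diagram}
\subjclass[2020]{Primary: 14P25, Secondary: 32S20, 58K15}

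\begin{abstract}
We determine all functions on the real plane that are topologically equivalent to a polynomial, with no assumption on the singularities in the plane or at infinity. Apart from two elementary conditions, the only obstruction lies on a circle at infinity which records the cleaving and vanishing of fibers. This circle must split into matching pairs of arcs, and the interlace graph of the pairs must be distance-hereditary. For smooth functions with finitely many critical points, all of finite Milnor number, the same criterion decides $C^\infty$ equivalence to a polynomial. Finally, in any number of variables, such a function is equivalent to a polynomial as soon as it coincides with one outside a compact set.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\R^2\to\R$ be a polynomial function. Since $f$ need not be proper, its fibers can change at a regular value, through a phenomenon taking place at infinity. Two functions $g,g':\R^n\to\R$ are {\it topologically} (resp.\ $C^\infty$) {\it equivalent} if $g'=g\circ h$ for a homeomorphism (resp.\ diffeomorphism) $h$ of $\R^n$. The topological classification of polynomials goes back to Thom and Fukuda~\cite{fukuda}; see~\cite{eh} for a recent survey.

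The behavior at infinity of a {\it given} real polynomial of two variables is well understood. Tib\u ar and Zaharia~\cite{tz} and Coste and de la Puente~\cite{cp} showed that a regular value is atypical exactly when the fibers vanish or cleave at infinity. Ishikawa, Nguyen and Pham~\cite{inp} located and counted these phenomena by Newton polygons, and Dias, Joi\c ta and Tib\u ar~\cite{djt} gave an effective algorithm to detect them. The converse question, which functions are equivalent to polynomials, was raised by Thom~\cite{thom}, who treated one variable. Shiota~\cite{shiota} obtained sufficient conditions for proper functions, and Kucharz~\cite{kucharz} for equivalence to rational functions without real poles. For the related realization of Reeb graphs, see~\cite{bps,savi}. To our knowledge, no criterion was available in the presence of singularities at infinity.

In this paper we answer the question in two variables. The statement requires a few definitions.

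A function $g:\R^2\to\R$ is {\it of finite type} if it is topologically equivalent to a continuous semialgebraic function which is not constant on any non-empty open set. Suppose that $g$ is of finite type, unbounded and not proper. Then $\R^2$ can be compactified by a circle $S$ so that $g$ extends continuously, with values in $[-\infty,\infty]$, and the restriction $g_\infty$ of the extension to $S$ is piecewise strictly monotone. For $p\in S$, let $\nu(p)$ be the number of half-branches of fibers converging to $p$. The triple $(S,g_\infty,\nu)$ is a topological invariant of $g$; see Section~2. We have $\nu(p)=1$ with finitely many exceptions. The fibers vanish at infinity where $g_\infty$ is finite and $\nu=0$, and they cleave where $\nu\geq2$.

The connected components of $\{p\in S\mid |g_\infty(p)|<\infty\}$ are the {\it arcs} of $g$. Two distinct arcs $I$ and $J$ are {\it matched} if one of the following holds:
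\begin{itemize}
\item[(a)] there is a homeomorphism $I\to J$ preserving $g_\infty$ and the parity of $\nu$;
\item[(b)] each of $I$ and $J$ has an orientation-reversing involution preserving $g_\infty$ and the parity of $\nu$, and the two fixed points have the same value of $g_\infty$ and the same parity of $\nu$.
\end{itemize}
Suppose that the arcs are divided into pairs. The {\it interlace graph} has the pairs as vertices, two pairs being adjacent if they alternate along $S$. A graph is {\it distance-hereditary} if it has no induced subgraph of the following kinds: a cycle of length at least $5$; a pentagon with one diagonal (the house); a pentagon with two diagonals from one vertex (the gem); a hexagon with one long diagonal (the domino).

\begin{thm}\label{thm1}
A continuous function $g:\R^2\to\R$ is topologically equivalent to a non-constant polynomial if and only if the following hold:
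\begin{itemize}
\item[(i)] $g$ is of finite type and unbounded;
\item[(ii)] every fiber has an even number of half-branches at each of its points;
\item[(iii)] either $g$ is proper, or its arcs can be divided into matched pairs whose interlace graph is distance-hereditary.
\end{itemize}
\end{thm}

Condition (iii) is a finite check. It is not a mere parity condition: whether a collection of vanishing and cleaving phenomena comes from a polynomial depends on their cyclic order, see Example~\ref{ex2}.

The next theorem answers Thom's question in the smooth category. A critical point has {\it finite Milnor number} if its Jacobian ideal has finite codimension in the ring of smooth germs.

\begin{thm}\label{thm2}
Let $g:\R^2\to\R$ be a $C^\infty$ function with finitely many critical points, all of finite Milnor number. Then $g$ is $C^\infty$ equivalent to a polynomial if and only if it satisfies {\rm (i)} and {\rm (iii)}.
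\end{thm}

For such a function, $\nu(p)$ is even exactly when $p$ is a local extremum of $g_\infty$. Hence (iii) depends only on the cyclic sequence of extreme values of $g_\infty$.

One step of the proof works in any number of variables.

\begin{thm}\label{thm3}
Let $g:\R^n\to\R$, $n\geq2$, be a $C^\infty$ function with finitely many critical points, all of finite Milnor number. If $g$ coincides with a polynomial outside a compact set, then $g$ is $C^\infty$ equivalent to a polynomial.
\end{thm}

No regularity at infinity is assumed here. For proper functions these results overlap with~\cite{shiota}; the point of all three theorems is the non-proper case. The proofs give no bound for the degree.

Section~2 introduces the circle at infinity and computes it by Newton polygons. In Section~3 we show that (iii) is necessary, and that it suffices near infinity. Section~4 contains an approximation theorem. Theorem~\ref{thm1} is proved in Section~5, which ends with two examples, and Theorems~\ref{thm2} and~\ref{thm3} are proved in Section~6.

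\section{Preliminaries}

\subsection{The circle at infinity}

Set $\kappa(c)=c/(1+|c|)$. It extends to a homeomorphism from $[-\infty,\infty]$ to $[-1,1]$.

\begin{dfn}
A {\it model} of $g:\R^2\to\R$ consists of a finitely triangulated surface $Y$, a subset $S$ and a homeomorphism identifying $Y\setminus S$ with $\R^2$, such that
\begin{itemize}
\item[(1)] either $Y$ is a disc and $S=\partial Y$, or $Y$ is a sphere and $S$ is a vertex;
\item[(2)] $\kappa\circ g$ extends continuously to $Y$, and the extension is affine and non-constant on every triangle and on every edge of $S$.
\end{itemize}
\end{dfn}

\begin{lemma}\label{lem:model}
A continuous function $g:\R^2\to\R$ which is definable in an o-minimal structure and not constant on any non-empty open set has a model. A function is of finite type if and only if it has a model.
\end{lemma}

\begin{proof}
Let $Y'$ be the closure of the graph of $\kappa\circ g$ in $(\R^2\cup\{\infty\})\times[-1,1]$, and let $S'\subset\{\infty\}\times[-1,1]$ be the set of added points. A continuous definable function on a compact definable set is affine on the simplices of some triangulation, which can be chosen compatible with a given definable subset~\cite[Chapter~4]{coste}. We apply this to the last coordinate on $Y'$ and to $S'$.

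Each edge not in $S'$ lies on exactly two triangles. Gluing the triangles along these edges only, and subdividing, we get a compact surface $Y$. The preimage $S$ of $S'$ consists of $\partial Y$ and some vertices, and $Y\setminus S=\R^2$. Since $\R^2$ has one end, $S$ is connected. This gives (1), and (2) is clear. Conversely, the function in a model is semialgebraic, and $Y\setminus S$ is semialgebraically homeomorphic to $\R^2$.
\end{proof}

Let $g$ be of finite type and unbounded. Then $Y$ is a sphere exactly when $g$ is proper. Suppose that $Y$ is a disc. An {\it end} of $g$ is the germ at infinity of an unbounded edge of a fiber. The set $\mathcal E$ of ends is cyclically ordered by the orientation of $\R^2$. Each end converges to a point of $S$. The resulting map $\pi:\mathcal E\to S$ weakly preserves the cyclic order and is bijective outside finite subsets of $\mathcal E$ and $S$.

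An end of the fiber $g=c$ has {\it type} $1$ if $g-c$ changes sign across it, and {\it type} $2$ otherwise. For $p\in S$, let $\omega(p)$ be the word formed by the types of the ends in $\pi^{-1}(p)$, in their order. Its length is $\nu(p)$. We call $(S,g_\infty,\omega)$ the {\it data at infinity} of $g$. Note that
\begin{equation}\label{eq:parity}
\text{$\omega(p)$ has an even number of $1$'s}\iff\text{$p$ is a local extremum of $g_\infty$.}
\end{equation}

\begin{lemma}\label{lem:unique}
Let $\pi'$ be a map from $\mathcal E$ to a circle $S'$ which weakly preserves the cyclic order and is bijective outside finite subsets. Then some homeomorphism $S\to S'$ carries $\pi$ to $\pi'$. In particular, up to orientation, the data at infinity are a topological invariant of $g$.
\end{lemma}

\begin{proof}
An order-preserving bijection between cofinite subsets of two circles extends to a homeomorphism. Each of the remaining ends defines a cut in these subsets, and the cut determines its image.
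\end{proof}

\begin{lemma}\label{lem:germ}
Let $g$ and $g'$ be of finite type.
\begin{itemize}
\item[(1)] Suppose that they have isomorphic data at infinity, or that they are proper with the same limit at infinity. Then $g\circ h=g'$ outside a compact set, for some homeomorphism $h$ of $\R^2$.
\item[(2)] Suppose that $g(p)=g'(p')=c$, and that $g-c$ and $g'-c$ have the same cyclic sequence of signs on the sectors cut out by their zero sets at $p$ and $p'$. Then the germs of $g$ at $p$ and of $g'$ at $p'$ are topologically equivalent.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that the data at infinity are isomorphic, and identify the two circles. Mark finitely many points of $S$, including the vertices of both models. A point with $\nu=0$ is a local extremum, and we arrange that its two marked neighbors are close to it and have the same value. Cut a thin collar of $S$ along the ends at the marked points. As germs along $S$, the pieces are of three kinds:
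\begin{itemize}
\item between consecutive ends at one point, the half-plane $\{b\geq0\}$ at the origin;
\item between ends at consecutive marked points, the strip $\{a\geq0,\ 0\leq b\leq1\}$ along $a=0$;
\item around a point with $\nu=0$, the triangle $\{|a|\leq b\leq1\}$ along $|a|=b$.
\end{itemize}
Here $\kappa\circ g$ is an affine function of $b$ determined by the data. For $a$ we take arc length on the polygonal level lines. It is measured from a transversal ray in the first case and from $S$ in the second, and it is normalized in the third. In each piece the cuts are horizontal sides, and any reparametrization of their germs extends to a homeomorphism of the piece preserving $b$. Hence the equivalences between corresponding pieces of $g$ and $g'$ can be chosen to agree on the cuts. We obtain an equivalence near infinity. After shrinking its domain, it extends to $\R^2$ by the Schoenflies theorem.

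For (2), the same argument applies with pieces of the first kind only, unless $p$ is isolated in its fiber. In that case, and at the vertex $S$ of a proper function, the level lines are concentric polygons and the assertion is clear.
\end{proof}

\subsection{Newton polygons and bad discs}\label{sec:discs}

We use $u=\operatorname{sgn}(x)(1+x^2)^{-1/2}$ as an analytic coordinate on $\R\cup\{\infty\}$ at $\infty$, and set $K=\R\{u\}[u^{-1}]$. We say that $\varphi\in K[y]$ is {\it of Weierstrass type} if
\[
\varphi=\lambda\, u^{-2N}W(u,y),
\]
where $\lambda\in\R\setminus\{0\}$, $N\geq1$, and $W\in\R\{u\}[y]$ is monic of degree $d\geq1$ with $W(0,y)=y^d$. Two kinds of functions on $\R^2$ are said to be {\it attached} to such a $\varphi$.

First, let $f$ be a polynomial of degree $d\geq1$. After a linear change of coordinates the coefficient of $y^d$ is non-zero. Then $f(x,(1+x^2)y)$ is equivalent to $f$, and its germ along $x=\infty$ is of Weierstrass type with $N=d$. It is attached to this germ.

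Second, for any $\varphi$ of Weierstrass type we set
\[
G_\varphi=\lambda(1+x^2)^N\bigl(y^d+\chi_1(u)\chi_2(y)(W-y^d)\bigr).
\]
Here $\chi_1,\chi_2$ are smooth cut-off functions, with $\chi_2=1$ for $|y|\leq1/3$ and $\chi_2=0$ for $|y|\geq2/3$. The function $\chi_1$ equals $1$ near $0$, and its support is so small that the last factor and its $y$-derivative are bounded away from $0$ for $|y|\geq1/3$. We take the cut-off functions definable in the o-minimal structure $\R_{\rm an,exp}$~\cite{dm}, so that $G_\varphi$ is of finite type.

In both cases the ends are the real roots $y(u)$ of the polynomials $\varphi-c$, $c\in\R$, on the two {\it sides} $u>0$ and $u<0$. They are ordered by increasing $y$ on the first side and by decreasing $y$ on the second. This is also their cyclic order around the origin of the $(u,y)$-plane.

Let $\K$ be the field of convergent complex Puiseux series in $v$. An element is {\it small}, {\it finite} or {\it infinite} if its order is $>0$, $\geq0$ or $<0$, respectively. The {\it reduction} of a finite element is its value at $v=0$. Real series are ordered by their values for small $v>0$. On the side $\pm u>0$ we embed $K$ in $\K$ by $u=\pm v$.

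A {\it disc} is a set $\Delta=\{\psi+v^\alpha s\mid s\in\K\text{ finite}\}$ with $\alpha\in\mathbb Q$. Its {\it center} is the unique $\psi\in\Delta$ having only exponents less than $\alpha$. An element $\psi+v^\alpha s$ {\it lies at} $s_0\in\C$ if $s$ reduces to $s_0$. The disc is {\it real} if it contains a real element; then its center is real. It is {\it bad} for $\varphi\in\K[y]$ if the polynomial $\varphi(\psi+v^\alpha s)$ has finite coefficients and its reduction $P_\Delta\in\C[s]$ is not constant. This means that, for generic $c$, the Newton polygon of $\varphi(\psi+z)-c$ has a face with covector ${}^t(1,\alpha)$ on a line through the origin. Thus bad discs correspond to the bad faces met in the toric modifications of~\cite{inp}, and to the dicritical divisors of~\cite{lw}. By continuity of roots,
\begin{equation}\label{eq:roots}
\#\{\text{roots of $\varphi-c$ lying at $s_0$, with multiplicity}\}=\ord_{s_0}(P_\Delta-c).
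\end{equation}

\begin{lemma}\label{lem:discs}
Let $G$ be attached to $\varphi$. On each side, the set of $y\in\K$ with $\varphi(y)$ finite is the disjoint union of finitely many bad discs. The arcs of $G$ correspond, in their order, to the real bad discs on the two sides. The arc corresponding to $\Delta$ is identified with the real $s$-line, so that $G_\infty=P_\Delta$ and the ends at $s_0$ are the real roots of $\varphi-P_\Delta(s_0)$ lying at $s_0$.
\end{lemma}

\begin{proof}
Suppose that $\varphi(y_0)$ is finite and write $\varphi(y_0+z)=\sum a_jz^j$. The disc around $y_0$ with $\alpha=\max_{j\geq1}(-\ord a_j/j)$ is bad. Two discs which meet are nested, and a disc strictly inside a bad disc has constant reduction. Hence bad discs are disjoint. Each of them contains a root of $\varphi$ by~\eqref{eq:roots}, so there are finitely many.

If none of them is real, then $G$ has no end and is proper. Otherwise join the extended $s$-lines of the real bad discs, in the order described above, into a circle. Send each end to the point at which it lies. If $s_0$ is real and $P_\Delta'(s_0)\ne0$, exactly one root of $\varphi-P_\Delta(s_0)$ lies at $s_0$, and it is real. Now apply Lemma~\ref{lem:unique}.
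\end{proof}

\subsection{Chord diagrams and smoothing}

Each real branch of a germ of a real analytic plane curve has two half-branches. So the germ defines a {\it chord diagram}, that is, a cyclically ordered finite set divided into pairs. We use the following theorem of Ghys and Simon.

\begin{thm}[\cite{gs}, see also~\cite{ghys}]\label{thm:gs}
A chord diagram comes from a germ of a real analytic plane curve if and only if its interlace graph is distance-hereditary.
\end{thm}

The next lemma is of a standard kind. We include a proof.

\begin{lemma}\label{lem:smooth}
Let $b:U\to\R$ and $b':U'\to\R$ be smooth submersions on surfaces without boundary. A homeomorphism $h:U\to U'$ with $b'\circ h=b$ can be approximated, in the fine $C^0$ topology, by diffeomorphisms with the same property.
\end{lemma}

\begin{proof}
Cover $U$ by compact sets $C_1,C_2,\dots$ contained in a locally finite family of small rectangles $V_i$ with coordinates $(a,b)$. In these coordinates, and similar ones on $U'$, we have $h=(\alpha(a,b),b)$ with $\alpha$ strictly increasing in $a$. Assume that $h$ is a local diffeomorphism near $C=C_1\cup\dots\cup C_{i-1}$. Let $\chi\geq0$ be smooth, compactly supported in $V_i$ and positive on $C_i$. Let $\theta_t$ be the flow of $\chi\,\partial_a$, and set
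\[
\alpha_1=\frac1\delta\int_0^\delta\alpha\circ\theta_t\,dt .
\]
This function is strictly increasing in $a$ and equals $\alpha$ where $\chi=0$. For small $\delta>0$ it is close to $\alpha$, and it is smooth with $\partial_a\alpha_1>0$ near $C$. Where $\chi>0$, it has the continuous positive derivative $\partial_a\alpha_1=(\alpha\circ\theta_\delta-\alpha)/(\delta\chi)$. We may therefore replace $\alpha_1$ near $C_i$ by a mollification, using a cut-off function supported in $\{\chi>0\}$, without losing these properties. The result is a homeomorphism, as close to $h$ as we wish, which is a local diffeomorphism near $C\cup C_i$. Induction on $i$ completes the proof.
\end{proof}

\section{Realization of singularities at infinity}

We begin with the necessity of (iii).

\begin{prop}\label{prop:nec}
A function attached to some $\varphi$ of Weierstrass type satisfies {\rm (iii)}.
\end{prop}

\begin{proof}
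Let $\Delta$ be a real bad disc on the side $\epsilon u>0$, with exponent $\alpha$. Its elements are small, since $\varphi(y)$ is infinite for all other $y$. Write its center as $\beta(v^{1/m})$, where $\beta$ is a real polynomial and $m\geq1$ is minimal, and write $m\alpha=a/b$ in lowest terms. Set
\[
\Xi^\pm(\tau,s)=\varphi\bigl(\epsilon(\pm\tau^b)^m,\ \beta(\pm\tau^b)+\tau^as\bigr).
\]
Then $\Xi^+\in\R\{\tau\}[s]$ and $\Xi^+(0,s)=P_\Delta(s)$. For a root of unity $\zeta$ we have
\begin{equation}\label{eq:sym}
\Xi^\pm(\zeta\tau,\zeta^{-a}s)=
\begin{cases}
\Xi^\pm(\tau,s)&\text{if }\zeta^b=1,\\
\Xi^\mp(\tau,s)&\text{if }\zeta^b=-1.
\end{cases}
\end{equation}
Hence $\Xi^-\in\R\{\tau\}[s]$ and $\Xi^-(0,s)$ is not constant. So the disc $\Delta'$ with center $\beta(-v^{1/m})$ and exponent $\alpha$, on the side $(-1)^m\epsilon u>0$, is a real bad disc. It differs from $\Delta$: if $m$ is odd it is on the other side, and if $m$ is even then $\beta$ has an odd exponent. Clearly $\Delta''=\Delta$, so the arcs are divided into pairs.

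The centers of $\Delta$ and $\Delta'$ are the two halves of the real branch $(u,y)=(\epsilon t^m,\beta(t))$. Since bad discs are disjoint, these half-branches are ordered like the arcs. By Theorem~\ref{thm:gs} the interlace graph is distance-hereditary.

It remains to show that $\Delta$ and $\Delta'$ are matched. For $s_0\in\C$, let $\nu^\pm(s_0)$ be the number of distinct complex roots of $\Xi^\pm(\tau,\cdot)-\Xi^\pm(0,s_0)$ near $s_0$. It does not depend on the small complex number $\tau\ne0$. For real $s_0$, complex conjugation shows that it has the parity of $\nu$. If $b$ is odd, then \eqref{eq:sym} with $\zeta=-1$ shows that $s\mapsto(-1)^as$ satisfies (a). If $b$ is even, then $a$ is odd. The first line of~\eqref{eq:sym} with $\zeta=-1$ gives the involution $s\mapsto-s$ of each arc, and the second line shows that $\Xi^+(0,0)=\Xi^-(0,0)$ and $\nu^+(0)=\nu^-(0)$. Thus (b) holds.
\end{proof}

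The rest of this section proves the converse. A {\it fold} of a smooth function is a point near which it equals $c\pm b^2$ in smooth coordinates $(a,b)$ centered at the point.

\begin{prop}\label{prop:inf}
Suppose that $g$ satisfies {\rm (i)} and {\rm (iii)}. Then there are $\varphi$ of Weierstrass type and a homeomorphism $h$ of $\R^2$ such that, outside a compact set, $g\circ h=G_\varphi$ and every critical point of $G_\varphi$ is a fold.
\end{prop}

We need three lemmas. They realize, in turn, a pair of words, a function of one variable, and a matched pair of arcs.

\begin{lemma}\label{lem:word}
Let $\omega^+$ and $\omega^-$ be words in the letters $1,2$, such that each letter occurs an even number of times in the two words together. Then there is $\Omega\in\R[t][s]$, monic of degree $n\geq1$ with $\Omega(0,s)=s^n$, whose real roots for small $\pm t>0$, in increasing order, have multiplicities $\omega^\pm$. All its roots can be taken to be $O(t^2)$, and $n$ can be increased by $2$.
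\end{lemma}

\begin{proof}
For the last sentence, replace $\Omega$ by $t^{2n}\Omega(t,s/t^2)$ and, if needed, multiply by $s^2+t^4$. We prove the existence by induction on the total length. Let $i,j$ denote distinct letters.

Suppose that one word, say $\omega^+$, contains a block $ii$ or $ijij$. Delete the block and realize the shorter pair. Choose a real polynomial $\beta$ with $\beta(0)=0$ and an integer $m$ such that $\beta(t^{1/m})$ lies, for small $t>0$, in the open gap between roots where the block belongs. For a large $l$ prime to $2m$, let $A$ and $B$ be the monic equations of the branches
\[
(t,s)=(\tau^{2m},\ \beta(\tau^2)+\tau^l),\qquad
(t,s)=(\tau^{2m},\ \beta(\tau^2)+\tau^l+\tau^{l+1}).
\]
They have no real root for $t<0$. For $t>0$ each has two, and these four roots lie in the gap in the order $A,B,A,B$. Multiplication by $A^i$ or by $A^iB^j$ restores the block.

Otherwise both words alternate and have length at most $3$. If $\omega^\pm=iji$, replace it by $j$, realize the new pair with roots $O(t^2)$, and multiply by $(s^2\mp t)^i$. The remaining pairs are $(\emptyset,\emptyset)$, $(i,i)$, $(ij,ij)$ and $(ij,ji)$. They are realized by $s^2+t^2$, $s^i$, $s^i(s-t^2)^j$ and $s^i(s-t)^j$.
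\end{proof}

Note that $n$ has the parity of the number of $1$'s in $\omega^\pm$. The next lemma is a variant of results of Davis~\cite{davis} and Thom~\cite{thom}.

\begin{lemma}\label{lem:one}
Let $q:\R\to\R$ be continuous, proper, and strictly monotone on each component of the complement of $w_1<\dots<w_k$, $k\geq1$. Let $n_i\geq1$ be an integer which is even exactly when $w_i$ is a local extremum. Then there are polynomials $Q$ of arbitrarily large degree such that
\begin{itemize}
\item[(1)] $Q=q\circ h$ for an increasing homeomorphism $h$ of $\R$ fixing every $w_i$;
\item[(2)] $Q-q(w_i)$ has order $n_i$ at $w_i$, and $Q'$ has no real zero outside $\{w_i\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $Q(w_1)=q(w_1)$ and $Q'=\pm p(w)\prod(w-w_i)^{n_i-1}$, where $p$ is a positive polynomial and the sign makes $Q$ and $q$ increase on the same intervals. We need $\int_{w_i}^{w_{i+1}}|Q'|=|q(w_{i+1})-q(w_i)|$ for $i<k$. As $p$ runs over the positive polynomials of degree above a given bound, these $k-1$ integrals fill a convex subset of $\R_{>0}^{k-1}$. It is dense by the Weierstrass theorem, hence it is the whole of $\R_{>0}^{k-1}$.
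\end{proof}

\begin{lemma}\label{lem:pair}
Let $I^+,I^-$ be matched arcs of $g$. Orient them arbitrarily, and read the words $\omega$ in the chosen directions. Then there are $\Phi\in\R\{t\}[t^{-1}][z]$ and $\alpha\in\{0,\frac12,1\}$ with the following properties for each sign.
\begin{itemize}
\item[(1)] $\Phi(\pm v,v^\alpha s)$ has finite coefficients, and its reduction $P^\pm$ has degree $\deg_z\Phi$.
\item[(2)] There is an increasing homeomorphism $I^\pm\cong\R$ under which $g_\infty=P^\pm$, and the real roots of $\Phi(\pm v,z)-P^\pm(s_0)$ lying at $s_0$ have multiplicities $\omega(s_0)$ for every $s_0\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:parity}, Lemma~\ref{lem:word} applies to the words at any two points which are compared in (a) or (b). We first define a variable $w$, a function $q$, points $w_i$ and monic polynomials $\Omega_i\in\R\{t\}[z]$.

Suppose that (a) holds with an increasing homeomorphism. Identify both arcs with $\R$ accordingly, and set $\alpha=0$, $w=z$ and $q=g_\infty$. Let $\{w_i\}$ be a non-empty finite set outside which the word is $1$ on both arcs. If $\Omega$ realizes the two words at $w_i$, set $n_i=\deg\Omega$ and $\Omega_i=\Omega(t,z-w_i)$.

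Suppose that (b) holds. Identify each arc with $\R$ so that the involution is $s\mapsto-s$. Then $g_\infty(s)=q(\pm s^2)$ on $I^\pm$ for a continuous function $q$. Set $\alpha=1/2$ and $w=z^2/t$. Let $\{w_i\}$ be a finite set containing $0$ and the values $\pm s^2$ at all points of $I^\pm$ whose word is not $1$. Let $w_i=\epsilon s_i^2\neq0$, with $\epsilon=\pm1$ and $s_i>0$. Take $\Omega$ realizing the word at $s_i\in I^\epsilon$ and the reversed word at $-s_i\in I^\epsilon$, and set $n_i=\deg\Omega$ and
\[
\Omega_i=(-\tau^2)^{n_i}\,\Omega(\tau,\,z/\tau-s_i)\,\Omega(-\tau,\,-z/\tau-s_i),\qquad t=\epsilon\tau^2 .
\]
This is even in $\tau$. Its real roots give the required words at $\pm s_i$ when $\epsilon t>0$, and it has no real root when $\epsilon t<0$. For $w_i=0$, let $\Omega_i(t,z)$ realize the words at the two fixed points, with roots $O(t^2)$. Its degree is even, say $2n_i$, and we choose $n_i$ to be even exactly when $q$ has a local extremum at $0$.

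In both cases, take $Q$ from Lemma~\ref{lem:one} with $\deg Q>\sum\deg\Omega_i$. The $\Omega_i$ are pairwise coprime, so there is a unique $R\in\R\{t\}[t^{-1}][z]$ of degree less than $\sum\deg\Omega_i$ such that
\[
\Phi:=Q(w)+R\equiv q(w_i)\pmod{\Omega_i}\quad\text{for all }i.
\]
Substitute $t=\pm v$ and $z=v^\alpha s$. After normalization, $\Omega_i$ is monic in $s$ with finite coefficients, and it reduces to $(w-w_i)^{n_i}$ up to sign. These reductions are pairwise coprime. So the linear system for the coefficients of $R$ in the variable $s$ has a finite matrix with invertible reduction. Its right-hand side is small, because $(w-w_i)^{n_i}$ divides $Q-q(w_i)$. Hence $R$ has small coefficients, and $P^\pm=Q(w)$. This proves (1).

Reparametrize the arcs by the homeomorphism of Lemma~\ref{lem:one}. By~\eqref{eq:roots}, at a point $s_0$ with $w=w_i$ the roots of $\Phi-q(w_i)$ are exactly those of $\Omega_i$. At any other real point there is one simple root. This proves (2).

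Finally, if (a) holds with a decreasing homeomorphism, we apply the first case with the orientation of $I^-$ reversed, and substitute $z/t$ for $z$. Then $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inf}]
If $g$ is proper, take $\varphi=\pm u^{-4}(y^2+u^2)$, which has no real bad disc, and go to the last paragraph of the proof. Otherwise let $(I_j^+,I_j^-)$ be the pairs in (iii).

By Theorem~\ref{thm:gs} there are real branches $(u,y)=(\epsilon_jt^{m_j},\beta_j(t))$ at the origin, primitively parametrized, whose halves $\pm t>0$ are ordered like the arcs $I_j^\pm$. Let $F_j\in\R\{u\}[y]$ be their monic equations, and set $F=\prod F_j$ and $k=\deg F$. Each root $\psi\in\K$ of $F_j$ determines a $K$-embedding of $\R\{t\}[t^{-1}]=K(\beta_j)$ in $\K$. The real roots on the two sides are the half-branches. The polynomials constructed below are symmetric in the roots, so they belong to $K[y]$ and do not depend on the side.

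The sectors between the half-branches correspond to the points of $S$ where $g_\infty=\pm\infty$. If $g_\infty$ has opposite signs at the two endpoints of an arc, the same is true for a matched arc. Since $F_j$ changes sign exactly across its two half-branches, there is a product $\Sigma$ of $\pm1$ and some of the $F_j$ whose sign on each sector is the sign of $g_\infty$.

Let $\ell_\psi$ be the Lagrange polynomials for the roots of $F$. Take an integer $e$ so large that the discs $B_\psi=\{\ord(y-\psi)\geq e\}$ are disjoint and that, in the variable $(y-\psi)/v^e$, all coefficients of $\ell_\psi-1$ and of $\ell_{\psi'}$, $\psi'\ne\psi$, have order at least $1$.

Orient $I_j^\pm$ like $S$ if its half-branch lies in $u>0$, and oppositely otherwise. Let $\Phi_j$ and $P_j^\pm$ be given by Lemma~\ref{lem:pair}. Fix $L$ with $2L\geq ke+2$, and let $\Phi_\psi\in\K[y]$ be the image of $\Phi_j(t,(y-\beta_j)/u^{2L})$ under the embedding determined by $\psi$. By Lemma~\ref{lem:pair}~(1), $\Phi_\psi$ has a single bad disc $\Delta_\psi$, on which $\ord(y-\psi)\geq2L$. Let $T\subset\R$ be a non-empty finite set containing the values of all $P_j^\pm$ at their real critical points. Let $\Omega_\psi$ be $\prod_{c\in T}(\Phi_\psi-c)$ made monic, and set $\Omega=\prod_\psi\Omega_\psi$. The roots of $\Omega_\psi$ lie in $\Delta_\psi$.

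We claim that there is $R\in K[y]$ such that, for every $\psi$,
\begin{equation}\label{eq:R}
\text{$R-\Phi_\psi$ is divisible by $\Omega_\psi$ and takes small values on $B_\psi$.}
\end{equation}
Set $R_M=\sum_\psi\bigl(1-(1-\ell_\psi^M)^M\bigr)\Phi_\psi$. In the variable $(y-\psi)/v^e$, the coefficients of $R_M-\Phi_\psi$ have order at least $M-O(1)$. The same holds for its remainder modulo $\Omega_\psi$, whose roots lie in $B_\psi$. Let $R_M'$ be the polynomial of degree less than $\deg\Omega$ with these remainders. It depends on them through a fixed linear map, so the orders of its coefficients tend to infinity with $M$. Thus $R=R_M-R_M'$ satisfies~\eqref{eq:R} for large $M$.

For a large integer $D$, set
\[
\varphi=R+\Sigma\,\Omega^2\,\bigl(F/u^{ke+1}\bigr)^{2D}.
\]
This is of Weierstrass type, so $\varphi(y)$ is infinite unless $y$ is small. Let $y$ be small and real.
\begin{itemize}
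\item If $y$ lies in no $B_\psi$, then $\ord(F(y)/u^{ke+1})<-1$. The order of $R(y)$ is bounded below and that of $\Sigma\Omega^2(y)$ is bounded above, uniformly in $y$. So $\varphi(y)$ is infinite when $D$ is large.
\item If $y\in B_\psi\setminus\Delta_\psi$, then $\psi$ is real, because the $B_\psi$ are disjoint. The value $\Phi_\psi(y)$ is infinite, with the sign of $g_\infty$ at the corresponding endpoint of the arc. This is the sign of $\Sigma(y)$. So the two terms of $\varphi(y)$ do not cancel, and $\varphi(y)$ is infinite.
\end{itemize}
On $\Delta_\psi$, the difference $\varphi-\Phi_\psi$ is small. Hence the real bad discs of $\varphi$ are the $\Delta_\psi$ with $\psi$ real, and the reductions are the $P_j^\pm$, up to a translation of $s$. For $c\in T$, the polynomial $\Phi_\psi-c$ divides $\varphi-c$, and by~\eqref{eq:roots} they have the same number of roots in $\Delta_\psi$. So they have the same roots there. For real $c\notin T$, the real roots of $\varphi-c$ are simple. By Lemma~\ref{lem:discs}, $G_\varphi$ has the same data at infinity as $g$.

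Lemma~\ref{lem:germ}~(1) now gives $h$. Near infinity, the critical set of $G_\varphi$ consists of finitely many analytic half-branches. Each is a multiple real root $\psi$ of some $\varphi-c$. By construction its multiplicity is $2$, so $\varphi-c$ is $(y-\psi)^2$ times a non-vanishing function along it. Its points are therefore folds.
\end{proof}

\section{Algebraic approximation}

In this section $n\geq2$ is arbitrary, and $(x,y)\in\R^{n-1}\times\R$. We identify $\R^{n-1}\cup\{\infty\}$ with the unit sphere $\Sp^{n-1}$ by stereographic projection, and set
\[
Z=\Sp^{n-1}\times\R\subset\R^{n+1},\qquad Z_a=\{|y|\leq a\},\qquad o=(\infty,0).
\]
Let $\cR$ be the ring of quotients of polynomial functions on $\Sp^{n-1}$ with nowhere vanishing denominators, and set $\cB=\cR[y]$. An element of $\cB$ is {\it admissible} if its leading coefficient is a non-zero constant and it has no zero on $Z$ with $|y|\geq1$.

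The functions $1/(1+|x|^2)$ and $x_i/(1+|x|^2)$ belong to $\cR$ and vanish at $\infty$. The vector fields $\partial/\partial x_i$ extend analytically to $Z$. Fix $N\geq1$ and set $\mu=(1+|x|^2)^{-N}$. If $\nabla$ denotes the Euclidean gradient on $\R^n$, then
\[
\nabla_\mu H:=\mu\nabla(H/\mu)=\nabla H+\frac{2NH}{1+|x|^2}\,(x,0)
\]
is a differential operator with analytic coefficients on $Z$.

Let $X$ be a finite set consisting of $o$ and of points of $\R^{n-1}\times(-1,1)$, and let $r$ be the distance to $X$ in $\R^{n+1}$. Fix $L\geq1$. A smooth function $\eta$ is {\it $\ve$-small} on $Z_a$ if $|\eta|+|d\eta|\leq\ve r^{L+1}$ there. Set $\rho=\prod_{p\in X}|\,\cdot\,-p|^{2L+4}$, which is an admissible element of $\cB$.

\begin{lemma}\label{lem:approx}
For $H\in C^\infty(Z)$ and $\ve>0$, there is $H_1\in\cB$ such that $H_1-H$ is $\ve$-small on $Z_2$. If $H(\cdot,1)\in\cR$, we can also require $H_1(\cdot,1)=H(\cdot,1)$.
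\end{lemma}

\begin{proof}
Approximate $H$ on $Z_2$ by a polynomial in the $C^{L+2}$ norm. Correct it, within a fixed finite-dimensional space of polynomials, so that the $(L+1)$-jets agree on $X$. Taylor's formula gives the estimate. For the second assertion, start from a closer approximation and subtract $\rho\cdot(H_1-H)(x,1)/\rho(x,1)$.
\end{proof}

We also recall the standard step in proofs of finite determinacy, cf.~\cite{tougeron}. Let $\m$ be the maximal ideal at a point $p$.

\begin{lemma}\label{lem:det}
Let $a_1,\dots,a_k$ be smooth germs at $p$ generating an ideal which contains $\m^L$. Let $b_1,\dots,b_k,b$ be polynomials in $t$ with coefficients in $\m^{L+1}$. Then $b=\sum\xi_i(a_i+b_i)$, with $\xi_i$ smooth near $[0,1]\times\{p\}$ and zero on this segment. If the data are analytic, the $\xi_i$ can be taken analytic.
\end{lemma}

\begin{proof}
The column $\mathbf m$ of monomials of degree $L$ is $A\,(a_i)$ for a matrix $A$ of germs. Also $(b_i)=B_t\mathbf m$, where $B_t$ vanishes at $p$. Hence $\mathbf m=(1+AB_t)^{-1}A\,(a_i+b_i)$, and the assertion follows.
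\end{proof}

\begin{prop}\label{prop:alg}
Let $\hat G\in C^\infty(Z)$ and $G=\hat G/\mu:\R^n\to\R$. Suppose that, for some $\delta>0$ and $d\geq1$, the following hold:
\begin{itemize}
\item[(1)] $G(x,1)$ is a polynomial, $\hat G(\cdot,1)\in\cR$, and $y^{1-d}\partial_y\hat G\geq\delta$ for $|y|\geq1$;
\item[(2)] $\hat G=A+\gamma^2H$, where $A\in\cB$, $\gamma\in\cB$ is admissible, and $H\in C^\infty(Z)$;
\item[(3)] $\nabla_\mu\hat G=\gamma V$, where $V$ is smooth on $Z$ and $|V|\geq\delta r^L$ on $Z_2$.
\end{itemize}
Then $G$ is topologically equivalent to a polynomial. If $\gamma=1$ and all critical points of $G$ have finite Milnor number, then $G$ is $C^\infty$ equivalent to a polynomial.
\end{prop}

\begin{proof}
We may enlarge $L$, after decreasing $\delta$. Note that $H(\cdot,1)\in\cR$. For a small $\ve$, take $H_1$ from Lemma~\ref{lem:approx} with $H_1(\cdot,1)=H(\cdot,1)$. For a large $D\equiv d\pmod 2$, set
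\[
\eta=H_1-H+\rho\,(2/3)^D(y^D-1),\qquad \hat G_t=\hat G+t\gamma^2\eta,\qquad G_t=\hat G_t/\mu .
\]
Then $\hat G_1\in\cB$ and $G_1(x,1)=G(x,1)$, and $\eta$ is $2\ve$-small on $Z_{5/4}$. We claim that
\begin{equation}\label{eq:vert}
y^{1-d}\partial_y\hat G_t\geq\delta/2\qquad\text{for }|y|\geq1,\ 0\leq t\leq1 .
\end{equation}
It is enough to treat $t=1$. Since $\gamma^2\rho$ is admissible, on $|y|\geq1$ it is bounded below by a positive constant and $y\,\partial_y\log(\gamma^2\rho)$ is bounded. For large $D$, the term $\gamma^2\rho\,(2/3)^D(y^D-1)$ therefore contributes at least $(2/3)^D|y|^{D-d}$ to the left-hand side. The other term, $A+\gamma^2H_1$, contributes at least $\delta/2$ when $1\leq|y|\leq2$. When $|y|\geq2$, its contribution is bounded by a constant times a power of $|y|$, both independent of $D$, and the first term dominates. This proves~\eqref{eq:vert}.

Next we construct a vector field $\xi_t$ on $\R^n$ with
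\begin{equation}\label{eq:moser}
\partial_tG_t+\xi_t\cdot\nabla G_t=0,
\end{equation}
following the method of Kuo~\cite{kuo}. We have $\nabla_\mu\hat G_t=\gamma V_t$, where $V_t=V+t(2\eta\nabla\gamma+\gamma\nabla_\mu\eta)$. For small $\ve$ we get $|V_t|\geq\delta r^L/2$ on $Z_{5/4}$. There the field $-\gamma\eta V_t/|V_t|^2$ solves~\eqref{eq:moser}. It is smooth outside $X$ and has norm $O(r)$. On $|y|>1$, the field $-(\partial_tG_t/\partial_yG_t)\,\partial_y$ solves~\eqref{eq:moser}. We patch the two by a partition of unity, and put $\xi_t=0$ on $X$.

The $x$-component of $\xi_t$ is bounded, and $G_t$ is constant along trajectories. By~\eqref{eq:vert}, no trajectory can escape to infinity. Since $|\xi_t|=O(r)$, no trajectory reaches $X$, and the flow is continuous there. It gives a homeomorphism $h$ of $\R^n$ with $G_1\circ h=G$. Under the additional hypotheses, we take $L$ so large that the Jacobian ideal of $G$ contains $\m^L$ at each point of $X\setminus\{o\}$. Near these points we use the smooth solution of~\eqref{eq:moser} given by Lemma~\ref{lem:det}. Then $h$ is a diffeomorphism.

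It remains to remove the denominators. Write
\[
G_1=G(x,1)+\sum_{j\geq1}b_j(x)(y-1)^j .
\]
The $b_j$ are rational functions with a common denominator $q(x)$ which has no real zero. Hence $(x,y)\mapsto(x,1+q(x)y)$ is a diffeomorphism of $\R^n$, and its composition with $G_1$ is a polynomial.
\end{proof}

\section{Proof of Theorem~\ref{thm1} and examples}

We return to $n=2$, so that $\mu=u^{2N}$ near $x=\infty$. A function $G$ on $\R^2$ is {\it normal} if, for some $N$ and some set $X$ as in Section~4, $\hat G=\mu G$ extends smoothly to $Z$ and
\begin{itemize}
\item[(N1)] $\hat G=\lambda y^d$ for $|y|\geq1$, with $\lambda\ne0$ and $d\geq1$, and $\partial_y\hat G(\infty,y)\neq0$ for $y\ne0$;
\item[(N2)] $\hat G$ is analytic near $X$;
\item[(N3)] every critical point of $G$ outside $X$ is a fold.
\end{itemize}
The following three lemmas reduce Theorem~\ref{thm1} to Proposition~\ref{prop:alg}.

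\begin{lemma}\label{lem:normal}
A function $g$ satisfying {\rm (i)}, {\rm (ii)} and {\rm (iii)} is topologically equivalent to a normal function.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:inf} we may assume that $g=G_\varphi$ near infinity. We construct a new smooth structure on $\R^2$, starting with the standard one on a small neighborhood of infinity.

Let $X_0$ be the set of vertices in $\R^2$ of a model of $g$, and let $p\in X_0$. The number of half-branches of the fiber at $p$ across which $g-g(p)$ changes sign is even. By (ii), so is the number of the other ones. Apply Lemma~\ref{lem:word} to the word of their types and the empty word. By Lemma~\ref{lem:germ}~(2), there is a small topological chart at $p$ in which $g=g(p)\pm\Omega$. All critical points in this chart, other than $p$, are folds. We add these disjoint charts to the atlas.

The rest of $\R^2$ is covered by finitely many topological charts $(a,b):V\to\R^2$, disjoint from $X_0$, in which $g=c+b$ or $g=c\pm b^2$. Suppose that the smooth structure is defined on an open set $U$, and that $g$ is smooth there with only regular points and folds outside $X_0$. Then $b$ is a smooth submersion on $U\cap V$. Indeed, this is clear at regular points, and at a fold $b$ agrees up to sign with the smooth fold coordinate. By Lemma~\ref{lem:smooth}, we can replace $(a,b)$ on $U\cap V$ by a diffeomorphism $(a',b)$ with the same image, so close that it extends continuously by $(a,b)$ on $V\setminus U$. By invariance of domain this is a chart on $V$. It extends the smooth structure to $U\cup V$.

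After finitely many steps the structure is defined on $\R^2$. A large circle bounds a smooth surface homeomorphic, hence diffeomorphic, to a disc. So the new structure is carried to the standard one by a diffeomorphism which is the identity near infinity. We can make it affine in the chosen charts near $X_0$. After rescaling $y$, we obtain a normal function with $X=X_0\cup\{o\}$.
\end{proof}

Let $G$ be normal, and let $\Gamma_c\subset\{|y|<1\}$ be the closure in $Z$ of the set of folds with value $c$. Near $p\in X$ the folds form finitely many half-branches. If one of them lies in $\Gamma_c$, then the square of the irreducible equation of its branch divides $\hat G-c\mu$, so the whole branch lies in $\Gamma_c$. Thus $\Gamma_c$ is non-empty for only finitely many $c$. These curves meet each other, and the line $x=\infty$, at most at $o$.

An {\it equation} of $\Gamma_c$ is a smooth function $\gamma_c$ on $Z$ with zero set $\Gamma_c$, which is regular on $\Gamma_c\setminus X$ and which, near each $p\in X$, is an analytic unit times the product of the irreducible equations of the branches of $\Gamma_c$. Then $\gamma_c^2$ divides $\hat G-c\mu$, analytically near $X$.

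\begin{lemma}\label{lem:curves}
Every normal function is $C^\infty$ equivalent to a normal function for which the non-empty curves $\Gamma_c$ have admissible equations $\gamma_c\in\cB$, no two of which have a common zero in $\Sp^1\times\C$ other than $o$.
\end{lemma}

\begin{proof}
The local equations of $\Gamma_c$ define a real line bundle on $Z$ with a section. The section does not vanish on the circle $y=1$, so the bundle is trivial. Hence $\Gamma_c$ has an equation $\gamma_c^0$. We may assume that it equals $1$ for $y\geq1$ and a constant $\sigma_c=\pm1$ for $y\leq-1$.

Set $\gamma^0=\prod_c\gamma^0_c$. Its germs on $X$ are reduced, and the germ at $o$ is not divisible by $u$. So we can take $L$ such that $\m^L$ is contained in $(\gamma^0,\partial_y\gamma^0)$ at $o$, and in $(\gamma^0,\partial_x\gamma^0,\partial_y\gamma^0)$ at the other points of $X$. Enlarging $L$, we also have $|\gamma^0|+|d\gamma^0|\geq\delta r^L$ on $Z_2$, and $|\gamma^0|\geq\delta r^L$ on $Z_2\cap\{x=\infty\}$, for some $\delta>0$.

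Approximate $\gamma^0_c$ by $H_c\in\cB$ as in Lemma~\ref{lem:approx}, and set
\[
\gamma_c=H_c+\rho\,(2y/3)^{D_c}+(a_c+b_cy)\prod_{p\in X}\bigl(y-y(p)\bigr)^{L+2},
\]
where $D_c$ is large with $(-1)^{D_c}=\sigma_c$, and then $a_c,b_c\in\R$ are small. The function $\gamma_c$ is admissible, it has the sign of $\gamma^0_c$ on $|y|\geq1$, and $\gamma_c-\gamma^0_c$ is $2\ve$-small on $Z_{5/4}$. A zero $(x,y)\in\Sp^1\times(\C\setminus\R)$ of $\gamma_c$ determines $(a_c,b_c)$. So the parameters for which $\gamma_c$ and $\gamma_{c'}$ share such a zero form a smooth image of a $3$-manifold in $\R^4$. We choose the parameters outside these null sets.

Set $\gamma^t=\prod_c((1-t)\gamma^0_c+t\gamma_c)$ for $0\leq t\leq1$. If $\ve$ is small, the zeros of $\gamma^t$ outside $X$ are regular and lie in $\R\times(-1,1)$. We solve
\[
\partial_t\gamma^t+\xi_t(\gamma^t)=k_t\gamma^t
\]
for a vector field $\xi_t$ and a function $k_t$. Near $X$, Lemma~\ref{lem:det} gives an analytic solution with $\xi_t=0$ on $X$ and with $\xi_t$ parallel to $\partial_y$ near $o$. Near the other zeros a solution exists by regularity, and elsewhere we take $\xi_t=0$. We patch these and integrate. This gives a diffeomorphism $\theta$ of $Z$ such that $\gamma^1\circ\theta$ is a unit times $\gamma^0$. It fixes $X$ and is analytic near $X$. It is the identity for $|y|\geq1$, and it preserves $x$ near $x=\infty$. Hence $G\circ\theta^{-1}$ is normal.

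At a zero of $\gamma^t$ outside $X$ exactly one factor vanishes, and this factor does not change along a trajectory. So $\gamma_c\circ\theta$ vanishes on $\Gamma_c$ and is divisible by $\gamma_c^0$. The product of the quotients is a unit. Thus $\gamma_c$ is an equation of $\theta(\Gamma_c)$. In particular, two of the $\gamma_c$ have no common real zero other than $o$.
\end{proof}

\begin{lemma}\label{lem:crt}
In the situation of Lemma~\ref{lem:curves}, there is $A\in\cB$ with $A\equiv c\mu\pmod{\gamma_c^2}$ for all $c$.
\end{lemma}

\begin{proof}
Let $\m\subset\cB$ be the maximal ideal of $o$, and let $c\ne c'$. The resultant of $\gamma_c^2$ and $\gamma_{c'}^2$ with respect to $y$ lies in the ideal they generate. It is an element of $\cR$ vanishing at most at $\infty$, so it divides a power of $1/(1+x^2)$. Hence $\cB/(\gamma_c^2,\gamma_{c'}^2)$ is a finite-dimensional algebra with no maximal ideal other than $\m$. So $(\gamma_c^2,\gamma_{c'}^2)$ contains a power of $\m$.

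The cokernel of the map $\cB\to\prod_c\cB/(\gamma_c^2)$ is annihilated by the product of these ideals, and hence by some $\m^k$. Take $A_0\in\cB$ with the same $k$-jet at $o$ as $\hat G$. Since $\gamma_c^2$ divides $\hat G-c\mu$ at $o$, we have $c\mu-A_0\in(\gamma_c^2)+\m^k$ for all $c$. So $(c\mu-A_0)_c$ is the image of some $A_1\in\cB$, and $A=A_0+A_1$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The three conditions are topological invariants, by Lemma~\ref{lem:unique}. A non-constant polynomial clearly satisfies (i). It satisfies (ii) because each real branch of a curve has two halves, and (iii) by Proposition~\ref{prop:nec}.

Conversely, suppose that $g$ satisfies the conditions. By Lemma~\ref{lem:normal} it is equivalent to a normal function $G$ as in Lemma~\ref{lem:curves}. Changing the sign of $g$ if necessary, we assume $\lambda>0$. Then (N1) gives hypothesis (1) of Proposition~\ref{prop:alg}.

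Set $\gamma=\prod\gamma_c$, and take $A$ from Lemma~\ref{lem:crt}. If there is no fold, set $\gamma=1$ and $A=0$. The function $\hat G-A$ is divisible by each $\gamma_c^2$. Two of the $\gamma_c$ can vanish together only at $o$, where they are coprime analytic germs. Hence $H=(\hat G-A)/\gamma^2$ is smooth, and (2) holds.

In the same way $\nabla_\mu\hat G=\nabla_\mu(\hat G-c\mu)$ is divisible by each $\gamma_c$. So it equals $\gamma V$, with $V$ smooth on $Z$ and analytic near $X$. By (N1) and (N3), $V$ has no zero outside $X$; note that the gradient vanishes to exactly first order at a fold. The \L ojasiewicz inequality gives (3) for some $L$. By Proposition~\ref{prop:alg}, $G$ is topologically equivalent to a polynomial.
\end{proof}

\begin{ex}
Consider $f=x(xy-1)$. Substituting $y=1/x+s/x^2$ and letting $x\to\pm\infty$, we find two arcs with $f_\infty=s$. They are matched by (a). Substituting $x=s|y|^{-1/2}$ and letting $y\to\pm\infty$, we find two arcs with $f_\infty=\pm s^2$ and $\nu(0)=2$. They are matched by (b) but not by (a). There are no other arcs, so neither kind of matching can be omitted from the description given by Proposition~\ref{prop:nec}.
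\end{ex}

\begin{ex}\label{ex2}
Take real numbers $c_1,\dots,c_k$ and signs $e_1,\dots,e_k$. Let $c(\vartheta)$ and $e(\vartheta)$ be smooth definable functions on the circle which equal $c_i$ and $e_i$ near $\vartheta=2\pi i/k$. In polar coordinates $(\varrho,\vartheta)$, set
\[
g=\varrho^2(1-\cos k\vartheta)+c(\vartheta)+e(\vartheta)/\varrho
\]
for large $\varrho$. This function has no critical point there, and we extend it to a definable Morse function on $\R^2$. It has $k$ arcs. On the $i$-th one, $g_\infty$ decreases from $+\infty$ to $c_i$ and then returns to $+\infty$. At the minimum there is a vanishing ($\nu=0$) if $e_i=1$, and a cleaving ($\nu=2$) if $e_i=-1$. Two arcs are matched exactly when their minima are equal.

If $k$ is even and $c_{2i-1}=c_{2i}$ for all $i$, we can pair neighbors, and the interlace graph has no edge. By Theorem~\ref{thm2}, $g$ is $C^\infty$ equivalent to a polynomial. So the numbers of cleavings and of vanishings of a Morse polynomial can be prescribed freely at finitely many values, provided that their sum at each value is even. This parity is necessary, because (iii) implies that $\sum_{g_\infty(p)=c}|\nu(p)-1|$ is even for every $c\in\R$; compare the count in~\cite[Theorem~1.2]{inp}.

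In particular, the sequence $(c_i)=(1,1,2,2,3,3,4,4,5,5)$ occurs for a polynomial. Now reorder it as
\[
(c_i)=(2,1,3,2,4,3,5,4,1,5).
\]
The pairing is forced, and its interlace graph is a pentagon. For this sequence $g$ is not topologically equivalent to any polynomial, whatever the signs $e_i$ and the extension are.
\end{ex}

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}

We use Proposition~\ref{prop:alg} with $\gamma=1$ and $A=0$, and with $X$ consisting of $o$ and the critical points. Then (2) is trivial. Hypothesis (3) holds for some $L$ if $\hat G$ is analytic near $o$, $\partial_y\hat G(\infty,y)\ne0$ for $y\ne0$, and $G$ has finitely many critical points, all of finite Milnor number. Indeed, $\nabla_\mu\hat G$ then has no zero outside $X$. At $o$ we use the \L ojasiewicz inequality, and at a critical point we use that the Jacobian ideal contains a power of $\m$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
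The necessity is contained in Theorem~\ref{thm1}. Suppose that (i) and (iii) hold, and take $\varphi$ and $h$ from Proposition~\ref{prop:inf}. Near infinity $g$ is a submersion, so $G_\varphi$ has no fold there and is also a submersion. By Lemma~\ref{lem:smooth} we may assume that $h$ is a diffeomorphism between neighborhoods of infinity. After shrinking them, it extends to a diffeomorphism of $\R^2$ by the smooth Schoenflies theorem.

The function $G=g\circ h$ equals $G_\varphi$ outside a compact set. We rescale $y$ so that this set and all critical points lie in $|y|<1$. Then $G$ or $-G$ satisfies the hypotheses of Proposition~\ref{prop:alg} with $\gamma=1$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that $g=f$ outside a compact set. The polynomial $f$ has degree $d\geq1$, since $g$ has finitely many critical points. After a linear change of coordinates, and a change of sign if necessary,
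\[
f=\lambda y^d+\sum_{j<d}a_j(x)y^j,\qquad\lambda>0,\quad\deg a_j\leq d-j .
\]
For a large $M$, set $G(x,y)=g(x,M(1+|x|^2)y)$ and $N=d$. Then $G$ is $C^\infty$ equivalent to $g$, and its critical points lie in $|y|<1$. Outside a compact subset of $\R^{n-1}\times(-1,1)$ we have
\[
\hat G=M^d\Bigl(\lambda y^d+\sum_{j<d}M^{j-d}\frac{a_j(x)}{(1+|x|^2)^{d-j}}\,y^j\Bigr).
\]
The fractions belong to $\cR$ and vanish at $\infty$. Hence hypothesis (1) of Proposition~\ref{prop:alg} holds for large $M$. Moreover $\hat G$ is analytic near $o$, and $\hat G(\infty,y)=M^d\lambda y^d$. So (3) holds as well, and the proposition completes the proof.
\end{proof}

\end{document}
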